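\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Fw}{\mathcal{F}_{\geq w}}
\newcommand{\Lw}{\mathscr{L}_{[\geq w]}}
\newcommand{\Ce}{\check{\mathcal{C}}}
\newcommand{\RG}{\mathbf{R}\Gamma_{I^+}}
\newcommand{\Rj}{\mathbf{R}j_*}
\newcommand{\Ds}{\cD^{\spadesuit}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\triv}{I^+\text{-}\mathrm{triv}}
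\newcommand{\Torp}{\mathrm{Tor}^+}
\newcommand{\GrA}{\mathrm{Gr}(A)}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}

\title{Weight truncation via a single Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yeung's weight truncation theorem, which realizes the bounded derived category of the semistable part of a birational cobordism as a semi-orthogonal summand of a derived category of truncated modules. The theorem is proved for every Noetherian $\bZ$-graded ring. The argument uses only \v{C}ech and Koszul complexes, and assumes no finiteness or vanishing theorem for coherent cohomology. It also shows that the projection to the complementary summand is a finite Koszul complex. We then deduce the three-term decomposition of the bounded above derived category, over an affine or non-affine base.
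\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The two GIT quotients on either side of a wall are open substacks of one stack $\fX$. The method of windows \cite{HL15, BFK19} compares their derived categories by lifting both into the derived category of $\fX$. For wall-crossings of $\Gm$-quotients, Yeung \cite{Yeu20b} constructed such lifts with no hypothesis on singularities. The purpose of this paper is to give a simpler proof of his theorem.

Locally, such a wall-crossing is described by a commutative Noetherian $\bZ$-graded ring $A$. Put $I^+ := A_{>0}\cdot A$ and $U := \Spec A \setminus V(I^+)$. The semistable part is the open substack
\[
j : \fX^+ := [U/\Gm] \hookrightarrow \fX := [\Spec A/\Gm].
\]
Fix $w\in\bZ$. The components of weight $\geq w$ of a graded $A$-module form a module over the pre-additive category $\Fw$, whose objects are the integers $i\geq w$, with $\Fw(i,i') = A_{i-i'}$. A complex of $\Fw$-modules is called \emph{$I^+$-trivial} if its truncated local cohomology vanishes, and \emph{torsion} if its truncated \v{C}ech complex is acyclic (see Definition \ref{def:components}). The main theorem of \cite{Yeu20b}, Theorem 1.8 there, is the following.

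\begin{thm}[see Theorem \ref{thm:main}]\label{thm:A}
The $I^+$-trivial complexes and the torsion complexes form a semi-orthogonal decomposition
\[
\cD^b_{\coh}(\Fw) = \langle\, \cD^b_{\coh,\,\triv}(\Fw)\,,\ \cD^b_{\coh,\,\Torp}(\Fw)\,\rangle ,
\]
and the first component is equivalent, as a triangulated category, to $\cD^b_{\coh}(\fX^+)$.
\end{thm}

We prove this for bounded, half-bounded and unbounded complexes at once. As in \cite{Yeu20b}, the bounded above case produces a window in $\fX$ itself.

\begin{thm}[see Theorems \ref{thm:three} and \ref{thm:global}]\label{thm:B}
The category $\cD^-_{\coh}(\fX)$ has a three-term semi-orthogonal decomposition whose outer components are supported on the unstable locus, and whose middle component is mapped equivalently onto $\cD^-_{\coh}(\fX^+)$ by $j^*$. The same holds for a sheaf of Noetherian $\bZ$-graded rings on a Noetherian separated scheme.
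\end{thm}

Here is the idea. Let $f_1,\dots,f_r$ be homogeneous generators of $I^+$ of positive degrees. Multiplication by $f_k$ raises weights, so it never leaves the range $i\geq w$. Hence the extended \v{C}ech complex $\Gamma M$, and the Koszul complex $K^{(n)}M$ on $f_1^n,\dots,f_r^n$, can be written down directly for an $\Fw$-module $M$. Apart from coherence, Theorem \ref{thm:A} then comes down to the exactness of the \v{C}ech resolution. Coherence follows from the formula
\begin{equation}\label{eq:key}
\Gamma M \,\cong\, K^{(n)}M \qquad \text{for } M\in\cD^b_{\coh}(\Fw) \text{ and } n\gg0 .
\end{equation}
To see why this holds, note that the cohomology of $K^{(1)}M$ is finitely generated and killed by the $f_k$, so it occupies finitely many weights. Twisting a truncated module discards its lowest weights. Thus $K^{(1)}$, and with it $\Gamma$, kills all high twists of $M$. But every term of $K^{(n)}M$ other than $M$ is a sum of such twists.

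This removes three ingredients from the proof in \cite{Yeu20b}. First, the decomposition is obtained there from that of $\cD(\GrA)$, by means of derived Kan extensions, bimodules and a recollement. Our proof of Theorem \ref{thm:A} uses no projective or injective resolution and no adjoint functor. Second, coherence is deduced there from Serre's theorems on $\operatorname{Proj} A_{\geq0}$, after passing to a Veronese subring to obtain an ample line bundle. Here \eqref{eq:key} takes their place, and it is proved from scratch. Third, the identification with $\cD^b_{\coh}(\fX^+)$ rests there on results of \cite{Yeu20c} about derived categories of Serre quotients. Here both directions of the equivalence are explicit functors on complexes.

Several of the ideas have precedents. For non-negatively graded rings, the decomposition goes back to Orlov \cite{Orl09}; see also Burke and Stevenson \cite{BS15}. These papers work with derived torsion and section functors, and obtain finiteness from the condition $\chi$ of Artin and Zhang. Halpern-Leistner \cite{HL15b, HL20} proves a decomposition as in Theorem \ref{thm:B} for far more general stacks, using derived algebraic geometry. Approximating local cohomology by Koszul complexes in a range of weights is the idea behind his Koszul systems \cite[\S3]{HL15}. It is also used, under regularity hypotheses, in the proof of \cite[Theorem 6.14]{Yeu20b}. That Koszul cohomology bounds the weights of local cohomology is familiar from the theory of Castelnuovo--Mumford regularity; see \cite[\S2]{Sch95} and \cite[\S1]{BCV21}. What we add is that, when these constructions are made on $\Fw$-modules themselves, they prove the whole theorem with no further hypothesis.

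Theorem \ref{thm:A} is proved in Sections \ref{sec:trunc}--\ref{sec:coh}, and Theorem \ref{thm:B} in Sections \ref{sec:three} and \ref{sec:global}. Neither proof uses the appendix, which recovers a second formulation of the equivalence given in \cite{Yeu20b}. We do not revisit the boundedness criteria or the applications to flips in \cite[\S\S6, 8]{Yeu20b}.

\section{Truncated modules}\label{sec:trunc}

We keep the notation of the introduction, and fix generators $f_1,\dots,f_r$ of $I^+$, with $r\geq1$, $f_k\in A_{d_k}$ and $d_k>0$. We write $\GrA=\QCoh(\fX)$ for the category of graded $A$-modules. A quasi-coherent sheaf on $\fX^+$ is a $\Gm$-equivariant quasi-coherent sheaf on $U=\bigcup_k D(f_k)$, and $\cD(\fX^+):=\cD(\QCoh(\fX^+))$. The subscript $\coh$ means that each cohomology object is finitely generated, or coherent. The symbol $\spadesuit$ stands for $b$, $+$, $-$, or no boundedness condition. In a semi-orthogonal decomposition, there are no nonzero maps from right to left.

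\begin{defn}
A \emph{truncated module} is a right $\Fw$-module. In other words, it is a family of abelian groups $M=(M_i)_{i\geq w}$ with biadditive, associative and unital multiplications $A_{i'-i}\times M_i\to M_{i'}$ for $i,i'\geq w$. Truncated modules form an abelian category $\Mod(\Fw)$, with derived category $\cD(\Fw)$.
\end{defn}

Every graded $A$-module $N$ gives a truncated module $N_{\geq w}$. By Yoneda's lemma,
\begin{equation}\label{eq:yoneda}
\Hom(A(-i)_{\geq w},M)=M_i \qquad\text{for } i\geq w .
\end{equation}
Thus $M$ is finitely generated if and only if it is a quotient of a finite sum of the projective modules $A(-i)_{\geq w}$, $i\geq w$.

We need two exact operations on truncated modules. The first is the \emph{twist} $M(n)_i:=M_{i+n}$, defined for $n\geq0$. Since $A$ is commutative, each $f\in A_d$ with $d>0$ defines a morphism $f:M\to M(d)$.

\begin{lem}\label{lem:noeth}
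If $N$ is a finitely generated graded $A$-module, then every submodule $L\subset N_{\geq w}$ is finitely generated. Hence the finitely generated truncated modules form a Serre subcategory, which is closed under twists.
\end{lem}

\begin{proof}
As $A$ is Noetherian, the $A$-submodule of $N$ generated by $L$ is generated by finitely many homogeneous elements of $L$. These generate $L$ as a truncated module. The second assertion follows, since $(N_{\geq w})(n)=N(n)_{\geq w}$.
\end{proof}

The second operation is \emph{localization} at a homogeneous element $f$ of positive degree. Let $M_f$ be the usual localization of the graded $A_{\geq0}$-module $\bigoplus_{i\geq w}M_i$. A power of $f$ carries any homogeneous element of a graded $A$-module $N$ into arbitrarily high weight, so
\begin{equation}\label{eq:tail}
(A_{\geq0})_f=A_f \qquad\text{and}\qquad (N_{\geq w})_f=N_f .
\end{equation}
Thus $M_f$ is a graded $A_f$-module. For the same reason, $M(n)_f=M_f(n)$. The map $M\to (M_f)_{\geq w}$, $x\mapsto x/1$, is a morphism of truncated modules, because $a\cdot(x/1)=(f^na)x/f^n=ax/1$ for $n\gg0$.

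The graded modules $M_{f_k}$ glue along the $M_{f_kf_l}$ to a quasi-coherent sheaf $qM$ on $\fX^+$. This defines an exact functor
\[
q:\Mod(\Fw)\to\QCoh(\fX^+).
\]
By \eqref{eq:tail} we have $q(N_{\geq w})=j^*N$. In particular, $q$ sends finitely generated modules to coherent sheaves.

\section{Local cohomology of truncated modules}\label{sec:cech}

For a complex $M$ of truncated modules, and $f\in A_d$ with $d>0$, form the total complexes
\[
\Gamma_fM:=[\,M\to (M_f)_{\geq w}\,] \qquad\text{and}\qquad K_fM:=[\,M\xrightarrow{\,f\,}M(d)\,],
\]
with $M$ in column $0$. These operations preserve quasi-isomorphisms and short exact sequences. Since localizations and twists commute, all the $\Gamma_f$ and $K_g$ commute with each other and with twists, up to isomorphism of complexes. Put
\[
\Gamma:=\Gamma_{f_1}\cdots\Gamma_{f_r} \qquad\text{and}\qquad K^{(n)}:=K_{f_1^n}\cdots K_{f_r^n}\quad(n\geq1).
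\]
Both come with a natural projection to the identity functor.

For a complex $G$ of quasi-coherent sheaves on $\fX^+$, form the total \v{C}ech complex and its truncation
\[
\Ce G:=\Bigl[\,\bigoplus_k G(D(f_k))\to\bigoplus_{k<l}G(D(f_kf_l))\to\cdots\Bigr], \qquad CG:=(\Ce G)_{\geq w},
\]
with columns $0,\dots,r-1$. Each column is an exact functor of $G$, so we obtain an exact functor $C:\cD(\fX^+)\to\cD(\Fw)$. The localization maps define $\eta_M:M\to CqM$. Expanding the definition of $\Gamma$ with the help of \eqref{eq:tail}, we see that $\Gamma M$ is the shifted cone of $\eta_M$. So there is an exact triangle
\begin{equation}\label{eq:triangle}
\Gamma M\to M\xrightarrow{\ \eta_M\ }CqM\to\Gamma M[1].
\end{equation}

\begin{defn}\label{def:components}
Let $\cD_{\triv}(\Fw)$ and $\cD_{\Torp}(\Fw)$ be the kernels of $\Gamma$ and of $Cq$ on $\cD(\Fw)$. Their intersections with $\Ds_{\coh}(\Fw)$ are denoted by $\Ds_{\coh,\,\triv}(\Fw)$ and $\Ds_{\coh,\,\Torp}(\Fw)$.
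\end{defn}

\begin{rem}
These are the subcategories of \cite[\S4]{Yeu20b}. There, one extends $M$ to a complex $N=\Lw M$ of graded modules with $N_{\geq w}\cong M$, and asks that $(\RG N)_{\geq w}$, respectively $(\Ce j^*N)_{\geq w}$, be acyclic. Here $\RG N$ is the extended \v{C}ech complex $N\otimes_A\bigotimes_k[A\to A_{f_k}]$. By \eqref{eq:tail}, these two complexes are $\Gamma(N_{\geq w})$ and $Cq(N_{\geq w})$, term by term.
\end{rem}

We use the following standard form of Bousfield localization (compare \cite{Kra10}).

\begin{lem}\label{lem:formal}
Let $q:\cD\to\cE$ and $C:\cE\to\cD$ be exact functors between triangulated categories, with $qC\cong\id$. Let $\eta:\id\to Cq$ be a natural transformation such that $q\eta$ and $\eta C$ are invertible. Put $\cW:=\{M\mid\eta_M\text{ is invertible}\}$. Then $q$ and $C$ are inverse equivalences between $\cW$ and $\cE$, and $\cD=\langle\cW,\ker q\rangle$.
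\end{lem}

\begin{proof}
The functor $C$ takes values in $\cW$, and $Cq\cong\id$ on $\cW$. This gives the equivalence, and shows that $\cW$ is triangulated. For every $M$, the map $\eta_M$ has target in $\cW$ and cone in $\ker q$. Finally, let $\varphi:T\to W$ with $qT=0$ and $W\in\cW$. Then $\eta_W\circ\varphi=Cq(\varphi)\circ\eta_T=0$, so $\varphi=0$.
\end{proof}

\begin{prop}\label{prop:cech}
The functors $q:\cD(\Fw)\to\cD(\fX^+)$ and $C$, together with $\eta$, satisfy the hypotheses of Lemma \ref{lem:formal}. Moreover $\cW=\cD_{\triv}(\Fw)$ and $\ker q=\cD_{\Torp}(\Fw)$.
\end{prop}

\begin{proof}
Suppose that some $f_k$ acts bijectively on a complex $N$ of graded $A$-modules. Then $\RG N$ is the shifted cone of an isomorphism, so it is acyclic. We use this twice.

By \eqref{eq:tail}, the complex of sections of $qCG$ over $D(f_k)$ is $(\Ce G)_{f_k}$, which is the \v{C}ech complex of $N=G(D(f_k))$. Hence the restriction maps of $G$ define a natural quasi-isomorphism $G\to qCG$. For $G=qM$, this map is $q\eta_M$.

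Next, each of the $r$ columns of $CG$ is a finite sum of complexes $N_{\geq w}$ with some $f_k$ bijective on $N$. Since $\Gamma(N_{\geq w})=(\RG N)_{\geq w}$, the complex $\Gamma CG$ is acyclic. By \eqref{eq:triangle}, $\eta C$ is invertible.

The last assertion follows from \eqref{eq:triangle} and $qC\cong\id$.
\end{proof}

\section{Koszul complexes and coherence}\label{sec:coh}

It remains to show that $C$ preserves coherence. We first prove \eqref{eq:key}.

\begin{prop}\label{prop:koszul}
Let $M\in\cD^b_{\coh}(\Fw)$. For $n\gg0$, both projections
\[
K^{(n)}M\longleftarrow\Gamma K^{(n)}M\longrightarrow\Gamma M
\]
are quasi-isomorphisms. In particular, $\Gamma M$ and $CqM$ lie in $\cD^b_{\coh}(\Fw)$.
\end{prop}

\begin{proof}
The complex $K^{(n)}M$ is a finite iterated extension of shifts of twists of $M$, so it lies in $\cD^b_{\coh}(\Fw)$ by Lemma \ref{lem:noeth}. The last assertion therefore follows from the first and \eqref{eq:triangle}. Because of the factor $K_{f_k^n}$, the localization of $K^{(n)}M$ at each $f_k$ is acyclic. Thus $qK^{(n)}M$ is acyclic, and the left arrow is a quasi-isomorphism by \eqref{eq:triangle}. We treat the right arrow in three steps.

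\emph{Step 1: $K^{(1)}$ kills high twists of $M$.} Let $H:=\bigoplus_pH^p(K^{(1)}M)$. For any complex $L$, the map $f:K_fL\to(K_fL)(d)$ is null-homotopic, with homotopy given by the identity of $L(d)$. Hence every $f_k$ kills $H$. Choose $n_0\geq1$ such that $H$ is generated in weights $<w+n_0$. An element of $H$ of weight $\geq w+n_0$ is then a sum of products $ax$, with $x\in H$ and $a$ homogeneous of positive degree. Writing $a=\sum_k a_kf_k$ with $a_k$ homogeneous, we get $ax=\sum_k a_k(f_kx)=0$. So for $m\geq n_0$ we have $H(m)=0$, which says that $K^{(1)}(M(m))$ is acyclic.

\emph{Step 2: so does $\Gamma$.} Suppose that $T\in\ker q$ and that $K_{f_k}T$ is acyclic. Then $f_k$ acts injectively on each $H^p(T)$, while $H^p(T)_{f_k}=0$. So $T$ is acyclic. Since each $K_{f_k}$ preserves $\ker q$, we can apply this $r$ times: if $T\in\ker q$ and $K^{(1)}T$ is acyclic, then $T$ is acyclic. Now take $T=\Gamma(M(m))$ with $m\geq n_0$. It lies in $\ker q$ because $q\eta$ is invertible, and $K^{(1)}T\cong\Gamma K^{(1)}(M(m))$ is acyclic by Step 1. Hence $\Gamma(M(m))$ is acyclic.

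\emph{Step 3.} The kernel of the surjection $K^{(n)}M\to M$ is a finite iterated extension of shifts of the twists $M(n\sum_{k\in J}d_k)$, for nonempty $J\subset\{1,\dots,r\}$. If $n\geq n_0$, then $\Gamma$ kills all of these by Step 2. So the right arrow is a quasi-isomorphism.
\end{proof}

\begin{thm}\label{thm:main}
For every $\spadesuit$, we have
\[
\Ds_{\coh}(\Fw)=\langle\,\Ds_{\coh,\,\triv}(\Fw)\,,\ \Ds_{\coh,\,\Torp}(\Fw)\,\rangle ,
\]
and $q$ and $C$ are inverse exact equivalences between $\Ds_{\coh,\,\triv}(\Fw)$ and $\Ds_{\coh}(\fX^+)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:formal} and Proposition \ref{prop:cech}, it suffices to show that $q$ and $C$ preserve the subcategories $\Ds_{\coh}$. This holds for $q$, which is exact and sends finitely generated modules to coherent sheaves.

Let $G$ be a coherent sheaf, and put $L:=H^0(CG)$, so that $qL\cong G$. Choose finitely many homogeneous elements of $L$ whose images generate $L_{f_k}$ over $A_{f_k}$ for every $k$. They generate a submodule $M\subset L$ with $qM\cong G$. Hence $CG\cong CqM$ lies in $\cD^b_{\coh}(\Fw)$ by Proposition \ref{prop:koszul}.

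For any $G\in\Ds_{\coh}(\fX^+)$, the finite filtration of $CG$ by columns gives a convergent spectral sequence
\[
E_2^{a,b}=H^a\bigl(C(H^bG)\bigr)\ \Longrightarrow\ H^{a+b}(CG),\qquad 0\leq a<r .
\]
Its terms are finitely generated by the previous paragraph. So $CG\in\Ds_{\coh}(\Fw)$ by Lemma \ref{lem:noeth}.
\end{proof}

\begin{rem}
By Proposition \ref{prop:koszul}, the decomposition restricts to every strictly full triangulated subcategory of $\cD^b_{\coh}(\Fw)$ that is closed under $M\mapsto M(1)$. For example, it restricts to perfect complexes as soon as the single module $A(1-w)_{\geq w}$ is perfect. This restriction property is a hypothesis in the applications to flips in \cite[\S8]{Yeu20b}; compare \cite[Lemma 6.19]{Yeu20b}.
\end{rem}

\section{The three-term decomposition}\label{sec:three}

We now return to graded modules, along the lines of \cite[\S5]{Yeu20b}. Let $\cD_{<w}\subset\cD(\GrA)$ consist of the complexes that are acyclic in all weights $\geq w$, and let $\cD_{[\geq w]}$ be its left orthogonal. Denote their intersections with $\cD^-_{\coh}(\GrA)$ by $\cD^-_{\coh,<w}$ and $\cD^-_{\coh,[\geq w]}$. Put
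\begin{equation}\label{eq:WT}
\begin{split}
\cW_w&:=\{\,N\in\cD^-_{\coh,[\geq w]}\mid \RG N\in\cD_{<w}\,\},\\
\cT_w&:=\{\,N\in\cD^-_{\coh,[\geq w]}\mid j^*N=0\,\}.
\end{split}
\end{equation}

Call a complex $P$ of graded modules \emph{$w$-free} if it is bounded above and its terms are finite sums of modules $A(-i)$ with $i\geq w$. Then $P$ and $P_{\geq w}$ are bounded above complexes of projectives. So for every complex $N$, \eqref{eq:yoneda} gives
\begin{equation}\label{eq:hom}
\Hom_{\cD(\GrA)}(P,N)=\Hom_{\cD(\Fw)}(P_{\geq w},N_{\geq w}).
\end{equation}
In particular $P\in\cD^-_{\coh,[\geq w]}$. By Lemma \ref{lem:noeth}, each $M\in\cD^-_{\coh}(\Fw)$ has a bounded above resolution by finite sums of the modules $A(-i)_{\geq w}$, $i\geq w$. By \eqref{eq:yoneda}, this resolution is $P_{\geq w}$ for a $w$-free complex $P$. This $P$ is the derived Kan extension $\Lw M$.

\begin{lem}\label{lem:free}
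Let $N\in\cD(\GrA)$ satisfy $N_{\geq w}\in\cD^-_{\coh}(\Fw)$. Then there is a map $P\to N$ with $P$ $w$-free and with cone in $\cD_{<w}$. If $N\in\cD_{[\geq w]}$, this map is an isomorphism.
\end{lem}

\begin{proof}
Choose an isomorphism $P_{\geq w}\cong N_{\geq w}$, and lift it by \eqref{eq:hom}. If $N\in\cD_{[\geq w]}$, the cone lies in $\cD_{[\geq w]}\cap\cD_{<w}=0$.
\end{proof}

\begin{thm}\label{thm:three}
We have $\cD^-_{\coh}(\GrA)=\langle\,\cD^-_{\coh,<w}\,,\,\cW_w\,,\,\cT_w\,\rangle$, where
\[
\cW_w=\Lw\bigl(\cD^-_{\coh,\,\triv}(\Fw)\bigr)\quad\text{and}\quad \cT_w=\Lw\bigl(\cD^-_{\coh,\,\Torp}(\Fw)\bigr).
\]
The functor $j^*:\cW_w\to\cD^-_{\coh}(\fX^+)$ is an equivalence.
\end{thm}

\begin{proof}
By Lemma \ref{lem:noeth}, Lemma \ref{lem:free} applies to every $N\in\cD^-_{\coh}(\GrA)$. Hence $\cD^-_{\coh}(\GrA)=\langle\cD^-_{\coh,<w},\cD^-_{\coh,[\geq w]}\rangle$, and every object of the second component is isomorphic to a $w$-free complex. By \eqref{eq:hom}, truncation is an equivalence $\cD^-_{\coh,[\geq w]}\to\cD^-_{\coh}(\Fw)$, with inverse $\Lw$. Now apply Theorem \ref{thm:main}, using $\Gamma(N_{\geq w})=(\RG N)_{\geq w}$ and $q(N_{\geq w})=j^*N$.
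\end{proof}

\section{The case of a general base}\label{sec:global}

Let $Y$ be a Noetherian separated scheme. Let $\cA$ be a quasi-coherent $\bZ$-graded $\cO_Y$-algebra such that $\cA(V)$ is Noetherian for every affine open $V\subset Y$. Put $\fX:=[\Spec_Y\cA/\Gm]$, so that $\cD(\fX)$ is the derived category of quasi-coherent graded $\cA$-modules. Let $j:\fX^+\to\fX$ be the complement of the zero locus of $\cA_{>0}\cdot\cA$.

The functor $j^*$ has the right adjoint $\Rj$, with invertible counit. As usual, $\Rj$ is computed by the \v{C}ech complex of any finite cover by invariant affine open sets. Hence $(\Rj G)(V)\cong\Ce(G|_V)$ for affine open $V\subset Y$. Write $\RG N$ for the shifted cone of the unit $N\to\Rj j^*N$. Define $\cD_{<w}$, its left orthogonal $\cD_{[\geq w]}$, and the categories \eqref{eq:WT} as before.

\begin{thm}\label{thm:global}
We have $\cD^-_{\coh}(\fX)=\langle\,\cD^-_{\coh,<w}\,,\,\cW_w\,,\,\cT_w\,\rangle$, and $j^*:\cW_w\to\cD^-_{\coh}(\fX^+)$ is an equivalence.
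\end{thm}

\begin{proof}
As in \cite[\S7]{Yeu20b}, we replace free resolutions by two results of Neeman. The category $\cD(\QCoh(Y))$ has a set of compact generators \cite[Proposition 2.5]{Nee96}. An exact, coproduct-preserving functor out of a compactly generated triangulated category has a right adjoint \cite[Theorem 4.1]{Nee96}.

Let $E$ run through such a set of generators, and let $i\geq w$. Since
\[
\Hom(E\otimes^{\mathbf L}_{\cO_Y}\cA(-i),N)=\Hom(E,N_i),
\]
the objects $E\otimes^{\mathbf L}_{\cO_Y}\cA(-i)$ are compact, and the localizing subcategory that they generate has right orthogonal $\cD_{<w}$. Its inclusion has a right adjoint $L$. So this subcategory is $\cD_{[\geq w]}$, and the cone of the counit $LN\to N$ lies in $\cD_{<w}$. The same formula over an affine open $V$ shows that restriction to $V$ sends the generators, and hence all of $\cD_{[\geq w]}$, into the category $\cD_{[\geq w]}$ of the ring $\cA(V)$.

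Suppose that $N(V)_{\geq w}\in\cD^-_{\coh}(\Fw)$ for every affine open $V$. Lemma \ref{lem:free}, applied to $(LN)(V)$, then shows that $LN\in\cD^-_{\coh}(\fX)$. The supposition holds for $N\in\cD^-_{\coh}(\fX)$, so
\[
\cD^-_{\coh}(\fX)=\langle\,\cD^-_{\coh,<w}\,,\ \cD^-_{\coh,[\geq w]}\,\rangle .
\]
By Theorem \ref{thm:main}, it also holds for $N=\Rj G$ with $G\in\cD^-_{\coh}(\fX^+)$. We therefore have an adjoint pair
\[
j^*:\ \cD^-_{\coh,[\geq w]}\ \rightleftarrows\ \cD^-_{\coh}(\fX^+)\ :L\,\Rj .
\]
Its counit $j^*L\Rj\to j^*\Rj\to\id$ is invertible, because $j^*$ kills $\cD_{<w}$ by \eqref{eq:tail}. By the triangle identities, its unit satisfies the hypotheses of Lemma \ref{lem:formal}. This unit is obtained by applying $L$ to $N\to\Rj j^*N$, so it is invertible at $N$ exactly when $\RG N\in\cD_{<w}$. Lemma \ref{lem:formal} now gives $\cD^-_{\coh,[\geq w]}=\langle\cW_w,\cT_w\rangle$ and the equivalence.
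\end{proof}

\appendix

\section{Extension of coherent complexes}

In \cite[Theorem 5.11]{Yeu20b}, the role of $\Ds_{\coh}(\fX^+)$ is played by the essential image of $\Ds_{\coh}(\GrA)$ under $\Ce j^*$. We check that Theorem \ref{thm:main} gives this formulation too. The proof of Proposition \ref{prop:cech}, with the truncations omitted, shows that $\Ce:\cD(\fX^+)\to\cD(\GrA)$ is fully faithful. Since $C=(-)_{\geq w}\circ\Ce$, Theorem \ref{thm:main} says that truncation is an equivalence from the essential image $\Ce(\Ds_{\coh}(\fX^+))$ to $\Ds_{\coh,\,\triv}(\Fw)$. Its inverse is $\Ce q\cong\Ce j^*\Lw$. The two essential images agree by the next statement.

\begin{prop}
The functor $j^*:\Ds_{\coh}(\GrA)\to\Ds_{\coh}(\fX^+)$ is essentially surjective.
\end{prop}

\begin{proof}
The functor $j^*$ commutes with cohomological truncations. So the cases $\spadesuit=-,b$ follow from Theorem \ref{thm:three}, and the case $\spadesuit=+$ follows from the unbounded case. For the latter we use the Artin--Rees lemma, in the spirit of \cite{Del66}.

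Let $G\in\cD_{\coh}(\fX^+)$ and $N:=\Ce G$, so that $j^*N\cong G$. Call a subcomplex $P\subset N$ \emph{small} if it is bounded above with finitely generated terms. Call it \emph{$k$-good} if moreover $H^p(j^*P)\to H^p(j^*N)$ is bijective for $p\leq k$. Every small $P$ lies in a $k$-good $Q$. Indeed, put $Q^p=P^p$ for $p>k$. For $p=k,k-1,\dots$, let $Q^p$ be generated by $P^p$, by finitely many homogeneous cocycles whose classes generate the sheaf $H^p(j^*N)$, and by finitely many homogeneous elements whose differentials generate $Q^{p+1}\cap dN^p$.

We construct $P_0\subset P_1\subset\cdots$ such that $P_k$ is $(k+1)$-good and $H^p(P_k)\to H^p(P_{k+1})$ is surjective for $|p|\leq k$. Start with any $1$-good $P_0$. Given $P_k$, choose a $(k+2)$-good $Q\supset P_k$, and put $R:=Q/P_k$. For $p\leq k$ we have $j^*H^p(R)=0$, so a power of $I^+$ kills $H^p(R)$. Define a subcomplex $S\subset R$ by $S^p:=R^p$ for $|p|>k$ and, successively for $p=-k,\dots,k$, by
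\[
S^p:=(I^+)^nR^p+dS^{p-1},
\]
where $n$ is so large that $(I^+)^nR^p\cap Z^p(R)\subset dS^{p-1}$. Such an $n$ exists by the Artin--Rees lemma, because a power of $I^+$ kills $H^p(R)$ and $R^{p-1}/S^{p-1}$, and hence a power kills $Z^p(R)/dS^{p-1}$. By construction, $j^*S=j^*R$ and $H^p(S)=0$ for $|p|\leq k$. So the preimage $P_{k+1}\subset Q$ of $S$ has the required properties.

Put $P:=\bigcup_kP_k$. Then $j^*P\to j^*N$ is a quasi-isomorphism, and $H^p(P)$ is a quotient of the finitely generated module $H^p(P_{|p|})$.
\end{proof}

\end{document}
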